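# Greedy Auctions are Efficient for All Complement-Free Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider auctions that collect one bid per element, allocate greedily, and charge winners their bids. For arbitrary subadditive valuations, we prove that the price of anarchy is at most 4 under every matroid or polymatroid constraint, and at most 10 for matchings and intersections of two matroids. For $k$ matroids, a randomized screening step gives a polynomial-time pay-your-bid auction with price of anarchy $O(k)$. With entry fees or reserve prices, these auctions also approximate the optimal revenue.

## 1 Introduction

A seller receives requests from strategic buyers and can serve only certain combinations of them. Perhaps the simplest thing she can do is to collect a bid on each request, go down the list from the highest bid, accept whatever still fits, and charge each winner what he offered.

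Two theorems explain why this works well. Lucier and Syrgkanis [14] allow a rich constraint: under any matroid, every equilibrium achieves a third of the optimal welfare, provided that valuations are fractionally subadditive (XOS). Feldman, Fu, Gravin and Lucier [10] allow rich preferences: for all subadditive, or *complement-free*, valuations, every equilibrium achieves half of the optimum, provided that the auction splits into separate single-item sales.

Each proof depends on its proviso. To our knowledge, the best guarantee for subadditive bidders on a general matroid with $m$ elements has been $O(\log m)$, obtained by approximating their valuations with XOS ones [2, 16]. *Does a greedy auction stay efficient when all we know is that the bidders have no complementarities?*

We show that it does. The reason is a property of the algorithm. A bidder who confines himself to a random part of his desired set faces a separate price for each element, and these prices are covered by the auction's revenue.

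**Challenges and Techniques.** In separate item auctions, the opposing bids set a price on every item. The deviation of [10] bids a fresh sample of this price vector. By symmetry, the sets won and lost have the same distribution, so subadditivity secures half of the value. The symmetry matters, since winning each item with constant probability does not by itself secure a constant fraction of a subadditive value [9].

On a matroid, a bidder's elements also compete with each other. Suppose that any $m$ elements can be served, one bidder wants $m$ elements, and a single opponent bids 1. The bidder can have any $m-1$ elements almost for free, and his own bids determine which one he loses. A price that guarantees an element regardless of his other bids must therefore be at least 1. Such prices sum to $m$, against a revenue of 1.

If he bids only on a random half of his elements, the prices vanish except with probability $2^{-m}$. We show that random halving brings the expected prices down to the revenue in every matroid.

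With two matroids, one bid can start a long chain of displacements that returns to block the same bidder. We follow all his possible bids at once, between a lower and an upper flat, and reveal the random set only as needed. With more matroids the chains branch, and we stop them by screening bids against a random sample of the bidders.

**Our Results.**

**Main Theorem.** *Let valuations be monotone, subadditive, and independent across bidders. The following bounds hold for Bayes–Nash and coarse correlated equilibria.*

1. *Under a matroid or polymatroid constraint, the greedy auction has price of anarchy at most 4.*
2. *Under a matching constraint in any graph, or an intersection of two matroids, it has price of anarchy at most 10.*
3. *Under an intersection of $k$ matroids, or any $k$-parity constraint, a polynomial-time screened greedy auction has price of anarchy at most $256k+8$.*

In [14], the matching bound is 8 and concerns additive bidders on bipartite graphs. The bound for $k$ matroids is $k+2$, concerns XOS bidders, and requires solving an NP-hard problem. That paper conjectures a bound of $O(k)$ for the greedy rule. Part 2 proves the case $k=2$ for a larger class of valuations. Part 3 attains the conjectured order for all $k$, but it modifies the rule and makes no claim about plain greedy for $k\ge3$. Linear dependence on $k$ matches the hardness of the underlying optimization problem [12].

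The same property gives a revenue guarantee. For bidders who are subadditive over independent elements, an auction with entry fees or one with reserves earns an $\Omega(1/k)$ fraction of the optimal revenue (Theorem 6.1).

**Other Related Work.** The bound of 2 for separate items is tight [5], so the answer for matroids lies between 2 and 4. We do not determine it. A bound of 2 is also known for identical units whose value depends only on their number [8]. Lucier and Borodin [13] study greedy auctions with bids on whole bundles. Cai, Chen and Wu [3] prove a constant revenue guarantee for subadditive bidders and separate items, and Theorem 6.1 extends that guarantee to our constraints. Other borrowed techniques are credited where they are used.

## 2 Preliminaries

The ground set is a disjoint union $E=E_1\cup\dots\cup E_n$. Player $i$ has a monotone valuation $v_i$ on subsets of $E_i$, with $v_i(\emptyset)=0$ and $v_i(X\cup Y)\le v_i(X)+v_i(Y)$. An outcome is a feasible set $S\subseteq E$, and player $i$ receives $S_i=S\cap E_i$. All singletons are feasible. Utilities are quasi-linear, and $\mathrm{Opt}(v)$ is the maximum of $\sum_i v_i(S_i)$.

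**Mechanisms.** In a *pay-your-bid mechanism*, player $i$ bids $b_e\ge0$ on each $e\in E_i$ and pays his bids on the elements he receives. The expected revenue is $\mathrm{Rev}(b)$. The *greedy auction* scans the positive bids in decreasing order, with ties broken in a fixed order, and accepts each element that preserves feasibility. (Scanning zero bids last would not affect our bounds.)

Write $G(b)$ for the greedy output, and $G(b_{-i})$ for the output without player $i$. For $X\subseteq E$ and $\theta>0$, put $X_\theta=\{e\in X:b_e\ge\theta\}$. Then $b(X)=\int|X_\theta|\,d\theta$. Integrals run over $\theta>0$.

**Efficiency.** Valuations are drawn independently and have finite expectations. An *equilibrium* is a random profile of bidding strategies, independent of the valuations, in which no player, given his valuation, gains in expectation by switching to a fixed bid. This includes Bayes–Nash equilibria and coarse correlated equilibria. In particular, $b_{-i}$ is independent of $v_i$. The *price of anarchy* is the worst ratio of $\mathbb E\,\mathrm{Opt}(v)$ to expected equilibrium welfare.

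**Feasibility Constraints.** A *$k$-parity constraint* is given by an integer-valued monotone submodular function $\rho$ with $\rho(\emptyset)=0$ and $1\le\rho(e)\le k$. A set $S$ is feasible when $\rho(S)=\sum_{e\in S}\rho(e)$. Subsets of feasible sets are feasible. Matroids are the case $k=1$. For an intersection of $k$ matroids, take $\rho$ to be the sum of their rank functions.

Define the *overlap* of two sets by
$$\nu(X,Y)=\rho(X)+\rho(Y)-\rho(X\cup Y).$$
A new element $e$ can join a feasible set $S$ exactly when $\nu(e,S)=0$. Submodularity and monotonicity give
$$0\le \nu(X,Y')-\nu(X,Y)\le\rho(Y')-\rho(Y)\qquad\text{for }Y\subseteq Y'. \tag{1}$$
On the subsets of a feasible set $T$, the function $\rho$ is additive, so $\nu(\cdot,Y)$ is supermodular. Hence every partition $(T_j)$ of $T$ satisfies
$$\sum_j\nu(T_j,Y)\le\nu(T,Y)\le\rho(Y). \tag{2}$$

A *$\delta$-sample* of $T$ contains each element of $T$ independently with probability $\delta\in(0,1)$.

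## 3 Efficiency for Matroid Feasibility Constraints

**Theorem 3.1.** *Under a matroid constraint, the greedy auction has price of anarchy at most 4 for subadditive bidders.*

The proof goes through a condition on the allocation rule that makes no reference to valuations.

**Definition 3.2 (Item prices).** Let $\gamma$ be a positive integer. A pay-your-bid mechanism has *$(\alpha,\gamma)$-item prices* if each player $i$ has an event $\Omega_i$ of probability $\alpha$, determined by the mechanism's coins, for which the following holds. For every $b_{-i}$ and feasible $T\subseteq E_i$ there is a *charge* $c_i(T,b_{-i})\ge0$, and for every $R\subseteq T$ there are *prices* $(p_e)_{e\in R}$. The prices are nonnegative and depend only on $T$, $R$, $b_{-i}$ and the coins. They satisfy:

- **(P1)** On $\Omega_i$, every bid of player $i$ supported on $R$ wins all $e\in R$ with $b_e>p_e$.
- **(P2)** If $R$ is a $\delta$-sample of $T$, then $\mathbb E[\sum_{e\in R}p_e\mid\Omega_i]\le\frac{\delta}{1-\delta}\,c_i(T,b_{-i})$.
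- **(P3)** Each $c_i(\cdot,b_{-i})$ is superadditive on disjoint sets, and $\sum_i c_i(S_i,b_{-i})\le\gamma\,\mathrm{Rev}(b)$ for all $b$ and all feasible $S$.

The next lemma applies the symmetry argument of [10] to a sample.

**Lemma 3.3.** *Suppose a mechanism has $(\alpha,\gamma)$-item prices, and let $\lambda=\frac{\alpha}{2(\gamma+1)}$. In any equilibrium, the expected utility of player $i$ given $v_i$ satisfies*
$$u_i(v_i)\ge\lambda\,v_i(T)-\tfrac1\gamma\,\mathbb E\,c_i(T,b_{-i})\qquad\text{for every feasible }T\subseteq E_i. \tag{3}$$
*Consequently, the price of anarchy is at most $1/\lambda$.*

*Proof.* Let $R$ be a $\delta$-sample of $T$ with $\delta=1/(\gamma+1)$. It is distributed as each class of a uniformly random coloring of $T$ with $\gamma+1$ colors. By subadditivity, $\mathbb E\,v_i(R)\ge\delta v_i(T)$.

Given $R$, let $p$ be the price vector, which is random through $b_{-i}$ and the coins conditioned on $\Omega_i$. The player draws an independent copy $p'$ and bids $p'_e+\varepsilon$ on each $e\in R$. On $\Omega_i$ he wins at least $\{e\in R:p'_e\ge p_e\}$. This set has the same distribution as $\{e\in R:p_e\ge p'_e\}$, and the two sets cover $R$. His expected value is therefore at least $\frac\alpha2\mathbb E\,v_i(R)\ge\lambda v_i(T)$.

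He pays at most the sum of his bids. By (P2), its expectation is at most $\frac1\gamma\mathbb E\,c_i(T,b_{-i})+\varepsilon|T|$. Letting $\varepsilon\to0$ gives (3).

Now let $S^*(v)$ be an optimal outcome and let $v'$ be an independent copy of $v$. Apply (3) to $T=S_i^*(v_i,v'_{-i})$. Since $b_{-i}$ is independent of $v_i$, the pair $(T,b_{-i})$ is distributed as $(S_i^*(v'),b_{-i})$. Summing over the players and using (P3),
$$\sum_i\mathbb E\,u_i\ge\lambda\,\mathbb E\,\mathrm{Opt}(v)-\mathbb E\,\mathrm{Rev}(b).$$
Welfare is total utility plus revenue. ∎

It remains to find the prices. We state the main step for any $k$-parity constraint, since we use it again in Section 5.

**Lemma 3.4 (Sampling).** *Let $T$ be feasible and let $X$ be a set of elements with bids. For $e\in R\subseteq T$, define*
$$\pi_e(R,X)=\int\nu\big(e,\;X_\theta\cup(R-e)\big)\,d\theta .$$
*(a) If $\theta>\pi_e(R,X)$, then $\nu(e,X_\theta\cup(R-e))=0$.*

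*(b) If $R$ is a $\delta$-sample of $T$, then $\mathbb E\sum_{e\in R}\pi_e(R,X)\le\frac\delta{1-\delta}\int\nu(T,X_\theta)\,d\theta$.*

*Proof.* The integrand is a nonnegative integer and is nonincreasing in $\theta$, which gives (a).

For (b), fix $\theta$. Put $g(A)=\nu(A,X_\theta)$ and $\Delta_e=g(R+e)-g(R-e)$. Since $T$ is feasible, $\Delta_e=\nu(e,X_\theta\cup(R-e))$. This quantity is independent of whether $e\in R$. Therefore
$$\mathbb E\sum_{e\in R}\Delta_e=\frac\delta{1-\delta}\,\mathbb E\sum_{e\in T\setminus R}\Delta_e\le\frac\delta{1-\delta}\,\mathbb E\,[g(T)-g(R)]\le\frac\delta{1-\delta}\,g(T),$$
where the first inequality is supermodularity of $g$. Integrate over $\theta$. ∎

*Proof of Theorem 3.1.* We show that the greedy auction has $(1,1)$-item prices. Let $X=E\setminus E_i$, and set
$$p_e=\pi_e(R,X),\qquad c_i(T,b_{-i})=\int\nu(T,X_\theta)\,d\theta .$$
Every element scanned before $e$ lies in $X_{b_e}\cup(R-e)$, so Lemma 3.4(a) gives (P1). Lemma 3.4(b) gives (P2).

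Superadditivity follows from (2). The set $G(b)_\theta$ is a basis of $E_\theta$, so (1) and (2) give
$$\sum_i c_i(S_i,b_{-i})\le\int\sum_i\nu(S_i,E_\theta)\,d\theta\le\int\rho(E_\theta)\,d\theta=\mathrm{Rev}(b).$$
Lemma 3.3 now applies with $\lambda=1/4$. ∎

### 3.1 Extension to Polymatroids

For divisible goods, an outcome is a vector $x\in\mathbb R_+^E$ with $x(X)\le h(X)$ for all $X$, where $h$ is monotone and submodular and $h(\emptyset)=0$. Valuations are monotone and satisfy $v_i(0)=0$ and $v_i(x+y)\le v_i(x)+v_i(y)$.

We use the auction with capacities from [14]. Each element receives a per-unit bid and a cap. In decreasing order of bids, each coordinate is raised until it reaches its cap or a constraint containing it is tight. Players pay their bids per unit received.

**Theorem 3.5.** *The polymatroid auction with capacities has price of anarchy at most 4 for subadditive bidders.* (Proof in Appendix A.1.)

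## 4 Applications

**Item Auctions with Shared Supply.** Let the elements be (player, item) pairs. Besides selling each item at most once, the seller may limit the sales from each warehouse, from each region, and in total. Nested limits of this kind form a matroid, so Theorem 3.1 applies. Without the limits, this is the setting of [10].

**Scheduling and Advertising.** The sets of unit jobs that can meet their deadlines form a matroid, so a client may have any subadditive value for his completed jobs. The sponsored search settings treated in [14] are polymatroids. Theorem 3.5 allows an advertiser any subadditive value for his vector of expected clicks across keywords.

**Requests for Several Resources.** Suppose each request needs exclusive use of at most $k$ resources, such as the links of a short path. Letting $\rho(X)$ count the resources used by $X$ gives a $k$-parity constraint, which the next section handles.

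## 5 Efficiency for Matroid Intersections

### 5.1 Two Matroids, Matchings, and Greedy Allocation

Consider a family of matroids on subsets of $E$, with each element in at most two of them. A set is feasible if its restriction to each matroid is independent. This covers the intersection of two matroids, and also matchings, with one matroid per vertex.

**Theorem 5.1.** *Under such a constraint, the greedy auction has $(1,4)$-item prices. Its price of anarchy for subadditive bidders is therefore at most 10.*

By adding free matroids, assume that every element lies in exactly two matroids. Let $N$ be the direct sum of the family, with rank function $r$. Each element has two *copies* in $N$, in different summands. Write $\widehat X$ for the set of copies of $X$, and take $\rho(X)=r(\widehat X)$. We also write $\nu$ for overlap in $N$. Having accepted $A$, greedy accepts the next element exactly when neither of its copies lies in $\mathrm{span}(\widehat A)$.

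We track many runs at once using flats $L\subseteq U$ of $N$, both initially empty. Informally, $L$ is certainly spanned and $U$ is possibly spanned. The idea resembles the three-valued evaluation of comparator circuits (see [6]). Adding a copy to a flat means passing to the span. The *update on an element $f$* is as follows.

- If a copy of $f$ lies in $L$, or both lie in $U$, do nothing.
- Otherwise, if exactly one copy lies in $U$, add that copy to $L$ and the other to $U$.
- Otherwise, add both copies to $L$ and to $U$.

The copies lie in different summands, so **an update never changes $r(U)-r(L)$**.

**Lemma 5.2.** *Suppose a run has accepted $A$ and is about to scan $f$, and that for some $Q\subseteq E$,*
$$L\subseteq\mathrm{span}(\widehat A),\qquad \widehat A\subseteq U\cup\widehat Q. \tag{4}$$
*Suppose also that some copy of $f$ lies in $L$, or that no copy lies in $\mathrm{span}(U\cup\widehat Q)\setminus U$. Then (4) holds after the scan and the update.*

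*Proof.* If a copy lies in $L$, then $f$ is rejected and nothing changes. Otherwise the new $U$ contains both copies, which preserves the second inclusion.

For the first inclusion, note that a copy outside the old $U$ is not spanned by $\widehat A$. If both copies are outside, $f$ is accepted. If exactly one is inside, then either that copy is already spanned or $f$ is accepted. In each case, whatever is added to $L$ is spanned after the scan. ∎

**Lemma 5.3.** *The charges $c_i(T,b_{-i})=\int\nu(T,G(b_{-i})_\theta)\,d\theta$ satisfy (P3) with $\gamma=4$.*

*Proof.* Superadditivity follows from (2). Run greedy on $b$ and on $b_{-i}$ side by side, through all bids of at least $\theta$. Update on each element outside $E_i$. When the first run accepts an element of $E_i$, add its copies to $U$.

By Lemma 5.2, both runs satisfy (4) with $Q=\emptyset$. At the end, $r(U)-r(L)\le2|G(b)_\theta\cap E_i|$. By (1),
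$$\nu(S_i,G(b_{-i})_\theta)\le\nu(\widehat{S_i},U)\le\nu(\widehat{S_i},L)+r(U)-r(L)\le\nu(S_i,G(b)_\theta)+2|G(b)_\theta\cap E_i| .$$
By (2), the sum over $i$ is at most $4|G(b)_\theta|$. Integrate over $\theta$. ∎

*Proof of Theorem 5.1.* Fix $i$, $b_{-i}$ and $R\subseteq T$. It remains to establish (P1) and (P2).

**Construction of the prices.** Maintain $L$, $U$ and a set $Q$ of uninspected elements, initially $T$. We keep $\widehat Q$ independent in the contraction $N/U$. Process the opponents' elements $f$ in greedy order. Skip $f$ if one of its copies lies in $L$. Otherwise:

1. Take each copy $a$ of $f$ in turn. While $a\in\mathrm{span}(U\cup\widehat Q)\setminus U$, choose the first $e\in Q$ that has a copy in the unique circuit of $\widehat Q+a$ in $N/U$. Remove $e$ from $Q$ and *inspect* it. If $e\in R$, call the inspection a *success*, add both copies of $e$ to $U$, and set $p_e=b_f$. Otherwise call it a *failure*.
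2. Update on $f$.

Elements of $R$ that are never inspected get price zero. The construction does not use $b_i$.

A success leaves $\mathrm{span}(U\cup\widehat Q)$ unchanged. A failure shrinks this span so that it excludes $a$, which ends the loop for $a$. Both keep $\widehat Q$ independent in $N/U$. After step 1, each copy of $f$ therefore lies in $U$ or outside $\mathrm{span}(U\cup\widehat Q)$. Since the copies lie in different summands, step 2 also preserves independence.

**Verification of (P1).** Run greedy with any bid of $i$ supported on $R$, alongside the construction. At all times $\widehat R\subseteq U\cup\widehat Q$, and the copies of accepted opposing elements lie in $U$. So neither an inspection nor the acceptance of an element of $R$ violates (4). By Lemma 5.2, (4) holds throughout.

If $b_e>p_e$, then $e$ is still in $Q$ when it is scanned. At that moment $\widehat A\subseteq U\cup\widehat{Q-e}$. Since $\widehat Q$ is independent in $N/U$, neither copy of $e$ is spanned, and $e$ wins.

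**Verification of (P2).** Stop the construction after all opposing bids of at least $\theta$. Let $K_\theta$ and $K'_\theta$ count the successes and failures so far. Only successes change the difference of ranks, so
$$r(U)-r(L)=2K_\theta .$$

Adding a copy from $\mathrm{span}(U\cup\widehat T)\setminus U$ to $U$ raises $\nu(\widehat T,U)$ by one, and no addition lowers it. Each success adds two such copies. Each failure ends the loop for a distinct copy $a\in\mathrm{span}(U\cup\widehat T)$, which stays outside $U$ until step 2 adds it. Hence
$$2K_\theta+K'_\theta\le\nu(\widehat T,U)\le\nu(\widehat T,L)+2K_\theta .$$
Applying (4) to the run in which $i$ bids nothing, we conclude that $K'_\theta\le\nu(T,G(b_{-i})_\theta)$.

Now let $R$ be a $\delta$-sample. Each inspection is chosen from the results of earlier ones and succeeds with conditional probability $\delta$. As in the sampling lemma of Karger, Klein and Tarjan [11], this gives $\mathbb E K_\theta=\frac\delta{1-\delta}\mathbb E K'_\theta$. Since $\sum_{e\in R}p_e=\int K_\theta\,d\theta$, (P2) follows. ∎

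### 5.2 Many Matroids and Screened Greedy Allocation

Chains of displacement disappear if rejected bids keep blocking later ones. The difficulty is that rejected bids bring no revenue. We therefore first discard enough bids that the remaining ones have total value comparable to that of a feasible set. The test we use is a threshold rule of the kind found in streaming algorithms [4].

**Mechanism 1 (Screened greedy auction).**

1. Collect the bids, and color each player red or blue by an independent fair coin.
2. Visit the players in a fixed order, and each player's elements in a fixed order. For the current element $e$, let $X$ consist of the finalists of earlier red players and the current player's earlier finalists. Make $e$ a *finalist* if $b_e>2\int\nu(e,X_\theta)\,d\theta$.
3. Choose a color by a fair coin, and scan the finalists of that color in decreasing order of bids. Allocate $e$ if it has overlap zero with the set of all finalists scanned before it, whether or not they were allocated.
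4. Charge the winners their bids.

The output is feasible by (1). The mechanism runs in polynomial time given an oracle for $\rho$.

**Theorem 5.4.** *Under a $k$-parity constraint, Mechanism 1 has $(\frac14,32k)$-item prices. Its price of anarchy for subadditive bidders is therefore at most $256k+8$.*

*Proof.* Let $F$ be the set of all finalists and $Y$ the set of red ones. We first bound the revenue. Consider
$$D=\int\Big(\sum_{e\in Y_\theta}\rho(e)-\rho(Y_\theta)\Big)d\theta .$$
For any ordering of $Y_\theta$, the integrand equals the sum of the overlaps of each element with its predecessors. Ordering by bids shows that $D$ is at least the total bid of the finalists rejected when red is chosen. Ordering as in step 2 shows that $D\le b(Y)/2$.

So choosing red yields revenue at least $b(Y)/2$. A player's finalists do not depend on his own color, so $\mathbb E\,b(Y)=\frac12\mathbb E\,b(F)$. Thus
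$$\mathrm{Rev}(b)\ge\tfrac18\,\mathbb E\,b(F). \tag{5}$$

Let $\Omega_i$ be the event that $i$ is blue and blue is chosen. On this event, $F^{-i}=F\setminus E_i$ does not depend on $b_i$. Set
$$p_e=2\pi_e(R,F^{-i}),\qquad c_i(T,b_{-i})=2\,\mathbb E\Big[\int\nu(T,F^{-i}_\theta)\,d\theta\;\Big|\;i\text{ is blue}\Big].$$

Suppose $i$ bids only on $R$ and $b_e>p_e$. The set $X$ used to test $e$ satisfies $X_\theta\subseteq F^{-i}_\theta\cup(R-e)$, so $e$ becomes a finalist. It is then allocated by Lemma 3.4(a). This proves (P1), and Lemma 3.4(b) gives (P2).

Superadditivity follows from (2). Finally, $i$ is blue with probability $1/2$, so (1), (2) and (5) give
$$\sum_i c_i(S_i,b_{-i})\le4\,\mathbb E\int\sum_i\nu(S_i,F_\theta)\,d\theta\le4\,\mathbb E\int\rho(F_\theta)\,d\theta\le4k\,\mathbb E\,b(F)\le32k\,\mathrm{Rev}(b).\qquad∎$$

## 6 Revenue

We now assume that valuations are *subadditive over independent elements* [15]. There are independent signals $(t_e)_{e\in E}$, which we take to have finite supports, and $v_i(S)$ depends only on the signals of $S$. Let $\mathrm{Rev}^*$ be the optimal revenue among Bayesian incentive compatible, interim individually rational mechanisms. Following [3, 7], we use two formats.

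**Entry Fees.** Each player submits his bids and says whether he accepts a fee $\phi_i$. The base mechanism is run on all bids. With probability $1/2$, its outcome is implemented without fees. Otherwise it is implemented only for the players who accepted, and they also pay their fees.

A bid with expected utility $u$ in the base mechanism now yields $\frac12u+\frac12\max\{u-\phi_i,0\}$, which is increasing in $u$. So every Bayes–Nash equilibrium of the base mechanism remains one, with a player accepting when $u\ge\phi_i$.

**Reserves.** Each element has an independent random reserve, told only to its owner. A player may bid on at most one element, and must meet its reserve. The plain greedy auction is run on these bids.

**Theorem 6.1.** *Consider a $k$-parity constraint and a mechanism with $(\alpha,\gamma)$-item prices, and let $\lambda=\frac\alpha{2(\gamma+1)}$. For every Bayes–Nash equilibrium of this mechanism, there are fees and reserves such that*
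$$\mathrm{Rev}^*\le\frac{96}{\lambda}\,\mathrm{Rev}_{\rm fee}+2512\,(k+2)\,\mathrm{Rev}_{\rm res}.$$
*Here $\mathrm{Rev}_{\rm fee}$ is the revenue of that equilibrium with the fees added, and $\mathrm{Rev}_{\rm res}$ is the revenue of any Bayes–Nash equilibrium of the reserve auction.* (Proof in Appendix A.2.)

The better of the two formats is thus a constant approximation for matroids and matchings, and an $O(k)$ approximation for $k$ matroids. The fees may depend on the equilibrium of the base mechanism.

## References

1. S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011.
2. K. Bhawalkar and T. Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. SODA 2011.
3. Y. Cai, Z. Chen, and J. Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. FOCS 2023. arXiv:2310.07977.
4. C. Chekuri, S. Gupta, and K. Quanrud. Streaming algorithms for submodular function maximization. ICALP 2015.
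5. G. Christodoulou, A. Kovács, A. Sgouritsa, and B. Tang. Tight bounds for the price of anarchy of simultaneous first price auctions. arXiv:1312.2371.
6. S. Cook, Y. Filmus, and D. T. M. Lê. The complexity of the comparator circuit value problem. ACM Trans. Comput. Theory, 2014.
7. C. Daskalakis, M. Fishelson, B. Lucier, V. Syrgkanis, and S. Velusamy. Multi-item non-truthful auctions achieve good revenue. arXiv:2002.06702.
8. B. de Keijzer, E. Markakis, G. Schäfer, and O. Telelis. On the inefficiency of standard multi-unit auctions. arXiv:1303.1646.
9. U. Feige. On maximizing welfare when utility functions are subadditive. SIAM J. Comput., 2009.
10. M. Feldman, H. Fu, N. Gravin, and B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.
11. D. Karger, P. Klein, and R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. J. ACM, 1995.
12. E. Lee, O. Svensson, and T. Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. arXiv:2409.17831.
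13. B. Lucier and A. Borodin. Price of anarchy for greedy auctions. SODA 2010.
14. B. Lucier and V. Syrgkanis. Greedy algorithms make efficient mechanisms. EC 2015. arXiv:1503.05608.
15. A. Rubinstein and S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. EC 2015. arXiv:1501.07637.
16. V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. STOC 2013.

## Appendix A: Omitted Proofs

### A.1 Polymatroids

*Proof of Theorem 3.5.* Halving the caps takes the place of sampling. For $z\in\mathbb R_+^E$, let $d(z)=\max_X\,[z(X)-h(X)]$. The objective is supermodular, so it has a largest maximizer $Z(z)$.

Let $z\le z'$ and $y\ge0$, and put $X=Z(z+y)$ and $X'=Z(z')$. Evaluating the objective for $z'+y$ at $X\cup X'$, and the objective for $z$ at $X\cap X'$, gives
$$d(z'+y)+d(z)\ge d(z+y)+d(z'). \tag{6}$$
For $y=0$, the same computation shows that $X\cup X'$ is a maximizer for $z'$. Thus $Z(z)\subseteq Z(z')$.

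**Prices.** Fix $i$ and a feasible target $y$ supported on $E_i$. The player submits caps $y/2$. Let $a^\theta$ be the vector of opponents' caps on elements with bids of at least $\theta$, and let $Z_\theta=Z(a^\theta+y/2)$. For $y_e>0$, let $p_e$ be the length of the interval $\{\theta>0:e\in Z_\theta\}$.

Suppose $e$ has bid $\theta>0$ and stops short of its cap. The allocation $x$ at that moment satisfies $x\le z:=a^\theta+y/2$, and $x(X)=h(X)$ for some $X\ni e$. Then
$$z(X\cup Z_\theta)-h(X\cup Z_\theta)\ge d(z)+x(X\setminus Z_\theta)-h(X)+h(X\cap Z_\theta)\ge d(z).$$
So $e\in Z_\theta$ and $p_e\ge\theta$. Hence any bid above $p_e$ wins the full cap.

**Charges.** We have $d(a^\theta+y)\ge d(a^\theta+y/2)+y(Z_\theta)/2\ge d(a^\theta)+y(Z_\theta)/2$. Therefore
$$\sum_e p_e\,\frac{y_e}2=\int\frac{y(Z_\theta)}2\,d\theta\le\int\big[d(a^\theta+y)-d(a^\theta)\big]\,d\theta=:c_i(y,b_{-i}).$$

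Let $y=\sum_i y_i$ be a feasible outcome, and let $z^\theta$ hold all players' caps on elements with bids of at least $\theta$. By (6) and the feasibility of $y$,
$$\sum_i c_i(y_i,b_{-i})\le\int\big[d(z^\theta+y)-d(z^\theta)\big]\,d\theta\le\int\big[z^\theta(E)-d(z^\theta)\big]\,d\theta .$$
Once these elements are processed, the union $X$ of all tight sets is tight, and the allocation equals $z^\theta$ outside $X$. The quantity sold so far is thus $h(X)+z^\theta(E\setminus X)\ge z^\theta(E)-d(z^\theta)$. So the charges sum to at most $\mathrm{Rev}(b)$.

**Deviation.** As in Lemma 3.3, a player with target $y$ bids slightly above an independent copy of his prices. His expected value is at least $\frac12v_i(y/2)\ge\frac14v_i(y)$. His expected payment exceeds his expected charge by an arbitrarily small amount at most. This is (3) with $\lambda=1/4$ and $\gamma=1$, and the rest of that proof applies unchanged. ∎

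### A.2 Revenue

For a single buyer with random valuation $w$, let $\mathrm{OptRev}(w)$ be the optimal revenue and $\mathrm{BRev}(w)$ the best revenue from pricing the grand bundle. Let $H_e(q)$ be the best revenue from offering $e$ alone at a possibly random price that sells with probability at most $q$.

**Theorem A.1 (Rubinstein and Weinberg [15]).** *If $w$ is monotone and subadditive over independent elements, there are probabilities $(q_e)$ such that*
$$\mathrm{OptRev}(w)\le314\prod_e(1-q_e)\sum_eH_e(q_e)+24\,\mathrm{BRev}(w).$$

Offer each of these prices only with probability $\prod_e(1-q_e)$. The sale probabilities then sum to at most 1. So the first term is at most $314\,H(w)$, where $H(w)=\max\{\sum_eH_e(q_e):\sum_eq_e\le1\}$.

The next lemma is a single-buyer form of the type-matching argument used in [15].

**Lemma A.2.** *Let a buyer have finitely many types. Suppose an incentive compatible, individually rational mechanism for valuation $v$ allocates a random set $S$ and earns $P$. Let $\kappa$ be a set function, and suppose that $v-\kappa\le w\le v$ for every type and every set that can be allocated. Then $\mathrm{OptRev}(w)\ge P/2-\mathbb E\,\kappa(S)$.*

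*Proof.* Let type $s$ have probability $D_s$, lottery $S^s$, payment $P_s$ and utility $u_s\ge0$. Give the pair $(t,s)$ weight $\mathbb E\,w_t(S^s)-P_s/2$. Take a maximum-weight fractional matching $\mu$ with both marginals at most $D$, and let $z_s\ge0$ be optimal dual variables for the second marginal.

Offer each lottery $S^s$ at price $P_s/2+z_s$. By complementary slackness, it is optimal for the buyer with valuation $w$ to choose according to $\mu$, and to buy nothing when unmatched. The revenue is at least $B=\sum_{t,s}\mu_{ts}P_s/2$.

By incentive compatibility, the weight of $(t,s)$ is at most $u_t+P_s/2$. So $\mu$ has weight at most $\mathbb E\,u_t+B$. The diagonal matching has weight at least $\mathbb E\,u_t+P/2-\mathbb E\,\kappa(S)$. Comparing the two proves the lemma. ∎

*Proof of Theorem 6.1.* Let an optimal mechanism allocate $S$ and collect $P_i$ in expectation from player $i$. Put $x_e=\Pr[e\in S]$, and $V_e=v_i(\{e\})$ for $e\in E_i$.

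**An ex ante relaxation** (cf. [1]). For player $i$, introduce a variable $y_{e,a}\ge0$ for each $e\in E_i$ and each positive $a$ in the support of $V_e$. Write
$$q_e=\sum_ay_{e,a}\Pr[V_e\ge a],\qquad J(y)=\sum_{e,a}y_{e,a}\,a\Pr[V_e\ge a].$$
Call $y$ *admissible* if $\sum_ay_{e,a}\le1$ for all $e$ and $\sum_{e\in E_i}q_e\le1$. Let $J_i$ be the maximum of $J(y)$ over admissible $y$ with $q_e\le x_e$ for all $e$. Linear programming duality gives multipliers $\beta\in\mathbb R_+^{E_i}$ such that
$$J(y)-\beta\cdot q\le J_i-\beta\cdot x\qquad\text{for all admissible }y. \tag{7}$$

**Bounding the optimum.** Let $C_i(T)=\mathbb E\,c_i(T,b_{-i})$ in the given equilibrium, and let $\mathrm{Rev}_0$ be the revenue of that equilibrium. Define
$$\kappa(T)=\frac{C_i(T)}{\gamma\lambda}+\beta(T),\qquad w_i(X)=\max\{v_i(T)-\kappa(T):T\subseteq X\text{ feasible}\}.$$
Since $\kappa$ is nonnegative and superadditive, $w_i$ is monotone and subadditive over independent elements.

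Under $w_i$, a positive price $p$ for $e$ alone sells exactly when $V_e\ge p+\kappa(e)$. If $a$ is the least such value of $V_e$, then $p\le a-\beta_e$. So (7) gives $H(w_i)\le J_i-\beta\cdot x$. Apply Lemma A.2 to player $i$'s interim mechanism, and then apply Theorem A.1:
$$\frac{P_i}2\le314\,(J_i-\beta\cdot x)+24\,\mathrm{BRev}(w_i)+\beta\cdot x+\frac{\mathbb E\,C_i(S_i)}{\gamma\lambda}.$$
Summing over $i$ and using (P3),
$$\frac{\mathrm{Rev}^*}2\le314\sum_iJ_i+\frac{24}\lambda\Big(\lambda\sum_i\mathrm{BRev}(w_i)+\mathrm{Rev}_0\Big). \tag{8}$$

**Fees.** By (3), $u_i(v_i)\ge\lambda w_i(E_i)$. Let $\phi_i$ be $\lambda$ times the optimal grand-bundle price for $w_i$. Then
$$\mathrm{Rev}_{\rm fee}\ge\tfrac12\Big(\lambda\sum_i\mathrm{BRev}(w_i)+\mathrm{Rev}_0\Big). \tag{9}$$

**Reserves.** Take the solutions $y$ that attain the values $J_i$. For each pair $(e,a)$, choose $a^-\in[a/2,a)$ above all smaller values of $V_e$. Give $e$ the reserve $a^-$ with probability $y_{e,a}/2$, and an infinite reserve with the remaining probability. No value equals a reserve.

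Call $e$ *eligible* if $V_e$ exceeds its reserve. These events are independent and have probabilities $q_e/2$. So a player has no eligible element with probability at least $1/2$. In equilibrium, an ineligible element is almost surely not won.

Fix $\theta>0$ and write $G_\theta=G(b)_\theta$. Let $\eta_e(\theta)\le x_e/2$ be the probability that $e$ is eligible with a reserve of at least $\theta$. For $e\in E_i$, let $\sigma_e=\Pr[\nu(e,G(b_{-i})_\theta)>0]$.

Suppose $e$ is player $i$'s only eligible element, its reserve is at least $\theta$, and $\sigma_e<1$. Bidding the reserve gives him positive utility. So in equilibrium he bids on $e$, and he wins with probability at least $1-\sigma_e$. Hence
$$\mathbb E|G_\theta|\ge\tfrac12\sum_e\eta_e(\theta)(1-\sigma_e).$$

When $i$ has no eligible element, $G(b)=G(b_{-i})$ almost surely. Having no eligible element is independent of $b_{-i}$, so $\sigma_e\le2\,\mathbb E\,\nu(e,G_\theta)$. Since $x$ is an average of feasible sets, (2) gives
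$$\sum_e\eta_e(\theta)\sigma_e\le\mathbb E\sum_ex_e\,\nu(e,G_\theta)\le k\,\mathbb E|G_\theta| .$$
Therefore $\sum_e\eta_e(\theta)\le(k+2)\,\mathbb E|G_\theta|$. Integrating over $\theta$ and using $a^-\ge a/2$, we obtain
$$\tfrac14\sum_iJ_i\le(k+2)\,\mathrm{Rev}_{\rm res}.$$
Substituting this and (9) into (8) proves the theorem. ∎
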